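\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\Ei}{E^{\mathrm{inc}}}
\newcommand{\ET}{E^{\mathrm T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
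\newcommand{\sF}{\mathscr F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\title{Passive surface approximations of every order\\
for nonlocal Maxwell scattering, up to contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct local surface models of arbitrary order for Maxwell scattering
by smooth metallic particles obeying the hard-wall generalized nonlocal
optical response (GNOR) model. The $N$th model has $N$ scalar surface
unknowns, is passive, and has error $O(\delta^{N+1})$, where $\delta$ is the
thickness of the screening layer. At fixed positive damping the estimate is
uniform in the positions of the particles, contact included, in the
diffusion coefficient, and on any compact interval of positive frequencies.
It holds for the far field and, with all derivatives, for the field in the
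gaps. For separated particles, no loss is needed below the surface plasmon
frequency, and a loss as small as any power of $\delta$ suffices between that
frequency and the plasma frequency. In the latter range the lossless
far-field operator has no norm limit as $\delta\to0$. For touching particles
it has none at any subplasma frequency.
\end{abstract}

\section{Introduction}

The charge induced on a metallic nanoparticle occupies a thin layer beneath
its surface. The GNOR model \cite{GNOR} describes this layer by adding
pressure and diffusion to the Drude law. Because the layer is expensive to
resolve, one would like to replace it by a transmission condition. The
replacement matters most where the field is strongest, that is, in narrow
gaps and at low loss.

Ammari, Lee, Ruiz, and Yu \cite[Theorems~7.2 and~7.5]{ALRY} justified two
such conditions for the retarded problem. Their far-field errors are
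$O(\eta^2)$ and $O(\eta^3)$, where $\eta$ is the ratio of screening length to
particle size. They assume fixed positive gaps, fixed positive damping,
bounded diffusion, and frequencies below the plasma frequency. They leave
open uniformity near contact, unbounded diffusion, and the construction of
passive models.

Our purpose is to remove these restrictions as far as possible. Let $z$ be
the frequency in units of the plasma frequency, $\gamma$ the damping, and
$\zeta\ge0$ the diffusion-to-pressure ratio. The layer has thickness
$\delta\asymp\eta(1+\zeta)^{1/2}$. For each $N\ge1$ we define a passive
surface model, with electric field $E_N$ and far field $F_N$. If $D$ is the
metal and $B$ a ball containing it, Theorem~\ref{thm:main} gives
\[
 \|F-F_N\|_{L^2(\mathbb S^2)}+\|E-E_N\|_{C^m(B\setminus\overline D)}
 \le C_{N,m}\,\delta^{N+1}.
\]
For fixed $\gamma>0$, the constant is independent of the gaps, which may be
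zero, of $\zeta\in[0,\infty)$, and of $z$ in a compact subset of
$(0,\infty)$. For separated particles the estimate is uniform in
$\gamma\ge0$ on compact subsets of $(0,1/\sqrt2)$. On compact subsets of
$(1/\sqrt2,1)$ it holds under the condition $\gamma+\zeta\ge\delta^K$, for
any $K$. The two models of \cite{ALRY} inherit this uniformity
(Corollary~\ref{cor:reg}). Theorem~\ref{thm:fail} shows that some loss is
needed for an expansion to exist, both above $1/\sqrt2$ and at contact.

There are two obstacles. First, expanding the surface operator costs
derivatives, so we need estimates of every order that survive the closing of
a gap. We obtain them by showing that tangential derivatives commute with the
electric volume potential up to half a derivative, uniformly in the gap.
Second, truncating the expansion does not preserve passivity. We instead
project the screening equation onto $N$ normal profiles. The resulting
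surface problem is equivalent to a volume problem with the same energy
identity as GNOR.

The exact elimination of the longitudinal field, the dissipative estimate for
GNOR, and the first two terms of the layer expansion are taken from
\cite[Sections~3--5]{ALRY}. The first-order law was derived formally by
Schnitzer et al.\ \cite{Schnitzer}, and the quasistatic spectrum at fixed
screening length is studied in \cite{LRY}. Projection onto normal profiles is
the dimensional reduction idea of Vogelius and Babu\v ska \cite{VB}. For
strongly elliptic problems, gap-independent gradient bounds are due to Li and
Vogelius \cite{LV} and Li and Nirenberg \cite{LN}, and higher derivatives
were treated by Dong and Xu \cite{DX} and Kim \cite{Kim}. From \cite{LV,DX} we
borrow tangential differentiation and the square-root bound on the angle
between neighbouring interfaces. Our commutator proof for Maxwell's equations
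does not rely on their theorems. The eigenvalue crossing in
Section~\ref{sec:fail} is in the spirit of inside--outside duality \cite{EP}.

Section~\ref{sec:set} fixes the model and the regimes.
Sections~\ref{sec:red} and~\ref{sec:layer} construct and expand the surface
operators. Sections~\ref{sec:gap} and~\ref{sec:stab} contain the uniform
estimates. The approximation theorem is proved in Section~\ref{sec:main}, and
the lossless limit is examined in Section~\ref{sec:fail}.

\section{Geometry and governing equations}\label{sec:set}

\subsection{Geometry and notation}

Fix finitely many bounded connected $C^\infty$ domains in $\R^3$ and a ball
$B$. A \emph{configuration} consists of pairwise disjoint rigid images
$D_1,\dots,D_M$ of these domains, with closures in $B$. It is
\emph{separated} if the closures are disjoint as well. Put $D=\bigcup_jD_j$,
and let $\Gamma$ be the disjoint union of the $\Gamma_j=\partial D_j$, with
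outward normal $\nn$. Sobolev spaces on $D$ and $\Gamma$ are direct sums over
the particles. Their norms are written $\|\cdot\|_m$ and $|\cdot|_r$,
respectively, with $\|\cdot\|=\|\cdot\|_0$. The $L^2$ pairings on $D$ and
$\Gamma$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$, linear in the
first argument. The $C^m$ norm on an open set is the supremum there of the
derivatives of order at most $m$.

Let $\rho_j$ be the signed distance to $\Gamma_j$, negative in $D_j$. Choose
$t_0\in(0,1/4)$ so that each $\rho_j$ is smooth on $\{|\rho_j|\le4t_0\}$.
Inside a particle we use the collar coordinates $x=y-t\nn(y)$. Fix a real
cutoff $\chi\in C_c^\infty([0,2t_0))$ equal to $1$ on $[0,t_0]$.

\subsection{The model and the asymptotic regimes}

We use the dimensionless variables of \cite{ALRY}, with the current written
as $-\ii zP$. For a fixed size parameter $\sigma>0$, set
\[
 \kappa=\sigma z,\quad \Omega=z(z+\ii\gamma),\quad \eps=1-\Omega^{-1},\quad
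 \tau=\eta^2\bigl(1+\zeta(\gamma-\ii z)\bigr).
\]
The polarization $P$ vanishes outside $D$, and the GNOR problem is
\begin{equation}\label{eq:gnor}
\begin{gathered}
 \curl E=\ii\kappa H,\qquad \curl H=-\ii\kappa(E+P)\quad\text{in }\R^3,\\
 -\tau\nabla\diver P-\Omega P=E\quad\text{in }D,\qquad
 P\cdot\nn=0\quad\text{on }\Gamma,
\end{gathered}
\end{equation}
with $E-\Ei$ outgoing. Each particle keeps its hard wall at contact. The
incident field $\Ei$ is an entire vacuum solution whose $L^2$ norm on the
doubled ball $2B$ is at most $1$. Its derivatives are therefore bounded on
$B$. The far field is $F=\lim_{r\to\infty}re^{-\ii\kappa r}(E-\Ei)(r\,\cdot)$.
The far-field operator $\sF$ maps a tangential density
$a\in L^2_t(\mathbb S^2)$ to the far field produced by
$\Ei=\int_{\mathbb S^2}a(d)e^{\ii\kappa d\cdot x}\dd S(d)$. Estimates on $F$
for all normalized $\Ei$ thus give operator-norm estimates on $\sF$.

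Put $Q=((1-\Omega)/\tau)^{1/2}$, with $\re Q>0$, and $\delta=|Q|^{-1}$. We let
$z$ range over a compact interval $I$ and $\zeta$ over $[0,\infty)$, in one of
three regimes. The numbers $\gamma_*$ and $K$ are fixed, positive, and
arbitrary.
\begin{itemize}
\item[(A)] $I\subset(0,\infty)$, $\gamma>0$ is fixed, and the configuration
is arbitrary.
\item[(B)] $I\subset(0,1/\sqrt2)$, $0\le\gamma\le\gamma_*$, and the
configuration is fixed and separated.
\item[(C)] $I\subset(1/\sqrt2,1)$, $0\le\gamma\le\gamma_*$,
$\gamma+\zeta\ge\delta^K$, and the configuration is fixed and separated.
\end{itemize}
Constants depend only on the shapes, $B$, $\sigma$, $I$, the fixed data of the
regime, and the orders involved. In particular, they do not depend on the
configuration in (A). In each regime $\arg(1-\Omega)\in[-\pi+c,0]$ and
$\arg\tau\in(-\pi/2,0]$. Hence
\begin{equation}\label{eq:sector}
 \re Q\ge c|Q|,\qquad |\Omega|\asymp|1-\Omega|\asymp1,\qquad
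 \delta\asymp|\tau|^{1/2}\asymp\eta(1+\zeta)^{1/2}.
\end{equation}

\subsection{Volume potentials}

Let $\Phi_\kappa=e^{\ii\kappa|x|}/(4\pi|x|)$. For $p\in L^2(D)^3$, extended by
zero, define
\[
 \cA p=-(\kappa^2+\nabla\diver)(\Phi_\kappa*p),\qquad Ap=(\cA p)|_D,
\]
\[
 (\cC p)(d)=\frac{\kappa^2}{4\pi}(\Id-dd^\top)
       \int_De^{-\ii\kappa d\cdot y}p(y)\dd y .
\]
The first line of \eqref{eq:gnor}, with the radiation condition, says that
$E=\Ei-\cA P$. Then $F=\cC P$. The Herglotz wave with density $a$ is
$4\pi\kappa^{-2}\cC^*a$ on $D$. Direct calculation gives
\begin{equation}\label{eq:ident}
 \diver Ap=\diver p,\qquad \curl Ap=-\kappa^2\curl\Phi_\kappa*p,\qquad
 \im A=-\kappa^{-1}\cC^*\cC .
\end{equation}
The last identity follows from
$\im\Phi_\kappa(x)=\kappa(4\pi)^{-2}\int e^{\ii\kappa d\cdot x}\dd S(d)$.
For $\phi\in H^1_0(D)$ we have $\cA\nabla\phi=1_D\nabla\phi$ and
$\cC\nabla\phi=0$. Consequently
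\[
 \cB v=(\Id-A)\nabla\psi,\qquad \psi\in H^1(D),\quad\psi|_\Gamma=v,
\]
depends only on $v$. It belongs to $\cZ=\{p\in L^2(D)^3:\diver p=0\text{ in }D\}$.

We use two classical facts. Let $U_j$ be the ball of radius
$\operatorname{diam}B+2$ about a marked point of $D_j$, and let
$\|\cdot\|_{m,j}$ be the norm of $H^m(D_j)\oplus H^m(U_j\setminus\overline{D_j})$.
Regularity for the transmission problem across the single boundary $\Gamma_j$
\cite[Theorem~4.20]{McLean} gives
\begin{equation}\label{eq:pot}
 \|\Phi_\kappa*G\|_{m+2,j}\le C\|G\|_{m,j}
 \qquad\text{if $G=0$ where }\rho_j>2t_0 .
\end{equation}
Rigid motions do not affect the constant. Since
$D_i\subset U_j\setminus\overline{D_j}$ for $i\ne j$, summing over the
particles yields, uniformly over all configurations,
\begin{equation}\label{eq:map}
\begin{gathered}
 \|Ap\|_m+\|\curl Ap\|_{m+1}\le C\|p\|_m,\qquad
 \|\cB v\|_m\le C|v|_{m+1/2},\\
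 \|\cA p\|_{C^m(B\setminus\overline D)}\le C\|p\|_{m+2}.
\end{gathered}
\end{equation}

The second fact concerns the static operator $A_0$, obtained by setting
$\kappa=0$. It is the compression to $D$ of the orthogonal projection onto
gradients in $L^2(\R^3)^3$, and $A-A_0$ is compact. Write
$L^2(D)^3=\cS\oplus\cG$ with $\cG=\nabla H^1(D)$. Then $A_0$ vanishes on $\cS$
and preserves $\cG$. For a separated configuration,
\begin{equation}\label{eq:static}
 A_0=\Id\ \text{ on }\nabla H^1_0(D),\qquad
 A_0-\tfrac12\Id\ \text{ is compact on }\cG\ominus\nabla H^1_0(D);
\end{equation}
see \cite{FP,CDS}. Indeed, for harmonic $u$ the field $A_0\nabla u$ is the
gradient of the single-layer potential of $\partial_\nn u$, and the
Neumann--Poincar\'e operator is compact.

\section{Passive elimination of the longitudinal field}\label{sec:red}

The results of this section require only $\re Q>0$; the constants are uniform
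under \eqref{eq:sector}. Let $V$ be a closed subspace of $H^1(D)$. Set
\[
 b(\psi,\phi)=(\nabla\psi,\nabla\phi)+Q^2(\psi,\phi),\qquad
 \|\phi\|_Q^2=\|\nabla\phi\|^2+\delta^{-2}\|\phi\|^2 .
\]
Since $\re\{\overline Q\,b(\phi,\phi)\}=\re Q\,\|\phi\|_Q^2$, each
$f\in H^{-1/2}(\Gamma)$ determines a unique $\psi=\psi_V[f]\in V$ with
\begin{equation}\label{eq:gal}
 b(\psi,\phi)=\langle f,\phi\rangle\qquad(\phi\in V).
\end{equation}
Write $\cN_Vf=\psi|_\Gamma$. The \emph{surface model associated with $V$}
consists of the vacuum equations outside $D$, the radiation condition, and
\begin{equation}\label{eq:model}
\begin{gathered}
 \curl\ET=\ii\kappa H,\qquad\curl H=-\ii\kappa\eps\ET\quad\text{in }D,\\
 \nn\times(E^+-\ET)=\nn\times\nabla_\Gamma v,\qquad
 \nn\times(H^+-H^-)=0\quad\text{on }\Gamma,\\
 v=\cN_Vf,\qquad f=(\eps-1)\ET\cdot\nn .
\end{gathered}
\end{equation}
Here $+$ and $-$ denote exterior and interior traces. We extend the exterior
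field by $E=\ET+\nabla\psi$ in $D$. The second line of \eqref{eq:model} means
that $E,H\in H_{\mathrm{loc}}(\curl;\R^3)$, a formulation that remains valid
at contact.

Regard the gradient on $V$ as a closed, densely defined operator $\nabla_V$
from the $L^2$ closure of $V$ to $L^2(D)^3$. Then $L_V=\nabla_V\nabla_V^*$ is
self-adjoint and nonnegative. Put
\[
 T_V=A-\Omega+\tau L_V .
\]
For $V=H^1(D)$, the operator $L=L_V$ is $-\nabla\diver$ with the hard-wall
condition, so that $T_VP=\Ei$ is exactly \eqref{eq:gnor}.

\begin{proposition}[Equivalence and passivity]\label{prop:red}
With $p=(\eps-1)\ET$, problem \eqref{eq:model} is equivalent to the case
$g=\Ei$ of
\begin{equation}\label{eq:red}
 (A-\Omega)p+\cB v=g,\qquad v=\cN_V(p\cdot\nn),\qquad p\in\cZ .
\end{equation}
For $g\in\cZ$, the formula $P=p-\nabla\psi$, $\psi=\psi_V[p\cdot\nn]$, is a
bijection from the solutions of \eqref{eq:red} to those of $T_VP=g$. Moreover,
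\begin{gather}
 \psi=Q^{-2}\nabla_V^*P,\qquad (1-\Omega)\nabla\psi=g-(A-\Omega)P,\qquad
 \|\psi\|_Q+\|P\|\le C\|p\|,\label{eq:psi}\\
 -\im(g,P)=\gamma z\|P\|^2+\eta^2\zeta z\|\nabla_V^*P\|^2
     +\kappa^{-1}\|\cC P\|^2 .\label{eq:energy}
\end{gather}
If $\gamma>0$, then $\|T_V^{-1}\|\le(\gamma z)^{-1}$ for every $\eta>0$.
\end{proposition}
\begin{proof}
Take any $v\in H^{1/2}(\Gamma)$, a lifting $\psi$, and $P=p-\nabla\psi$. Then
$\eps\ET=E+P$ in $D$. The first two lines of \eqref{eq:model} and the exterior
equations therefore amount to $E=\Ei-\cA P$. In $D$ this reads
$\ET=\Ei-Ap-\cB v$. As $\ET=-\Omega p$, the first assertion follows.

If $T_VP=g$, put $\psi=Q^{-2}\nabla_V^*P\in V$ and $p=P+\nabla\psi$. Then
$\tau L_VP=(1-\Omega)\nabla\psi$, and hence $T_VP=(A-\Omega)p+\cB v$. Taking
the divergence gives $p\in\cZ$. The definition of $\psi$ says that
$(P,\nabla\phi)=Q^2(\psi,\phi)$ on $V$. Equivalently,
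$b(\psi,\phi)=(p,\nabla\phi)=\langle p\cdot\nn,\phi\rangle$. These steps are
reversible, and coercivity gives the bound in \eqref{eq:psi}.

Identity \eqref{eq:energy} is the imaginary part of $(T_VP,P)=(g,P)$. The same
computation for $T_V^*$ shows that both $T_V$ and its adjoint are bounded below
by $\gamma z$.
\end{proof}

For Herglotz incidence, \eqref{eq:energy} gives
$4\pi\im(F,a)\ge\kappa\|F\|^2$. Thus every model \eqref{eq:model} is
\emph{passive}: its scattering matrix $\Id+\frac{\ii\kappa}{2\pi}\sF$ is a
contraction. It is an isometry when $\gamma=\zeta=0$.

The \emph{model of order $N$} is obtained from the closed subspace
\begin{equation}\label{eq:VN}
 V_N=\Bigl\{\sum_{j=0}^{N-1}e_j(t)u_j(y):u_j\in H^1(\Gamma)\Bigr\},\qquad
 e_j(t)=\chi(t)(Qt)^je^{-Qt}.
\end{equation}
For this space, $v=u_0$ and \eqref{eq:gal} is the local surface system
\begin{equation}\label{eq:system}
 \sum_{j=0}^{N-1}\bigl(-\diver_\Gamma(\mathsf a_{ij}\nabla_\Gamma u_j)
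      +\mathsf b_{ij}u_j\bigr)=
 \begin{cases}f,&i=0,\\0,&0<i<N.\end{cases}
\end{equation}
With $W=\nabla_\Gamma\nn$ and $\omega=\det(\Id-tW)$, its coefficients are
\[
 \mathsf a_{ij}=\int e_j\overline{e_i}\,(\Id-tW)^{-2}\omega\dd t,\qquad
 \mathsf b_{ij}=\int\bigl(e_j'\overline{e_i'}+Q^2e_j\overline{e_i}\bigr)\omega\dd t .
\]
For example, on a plane and without the cutoff, the first-order law is
$Qv-(2\re Q)^{-1}\Delta_\Gamma v=f$.

\section{Expansion of the surface operators}\label{sec:layer}

From here to Section~\ref{sec:main}, $V$ is either $H^1(D)$ or $V_N$, and
$\delta\le t_0$. The present section concerns one particle at a time. We use
the inequalities
\begin{equation}\label{eq:trace}
 |\phi|_0\le C\delta^{1/2}\|\phi\|_Q\quad(\phi\in H^1(D)),\qquad
 |\phi|_1\le C\delta^{-1/2}\|\phi\|_Q\quad(\phi\in V_N).
\end{equation}
The first is the multiplicative trace inequality. For the second, a polynomial
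$q$ of degree less than $N$ satisfies
$|q(0)|^2\le C\delta^{-1}\int_0^\delta|e^{-Qt}q(t)|^2\dd t$. Apply this to
$\phi$ and $\nabla_y\phi$.

Choose finitely many smooth vector fields spanning the tangent spaces of
$\Gamma$. Extend them independently of $t$ for $t\le2t_0$, and cut them off in
$2t_0<t<3t_0$. Write $Y^\alpha$ for a product of $|\alpha|$ of these fields.

\begin{lemma}[Tangential regularity]\label{lem:tan}
Let $G$ and $h$ be smooth, and let $w\in V$ satisfy
$b(w,\phi)=(G,\phi)+\langle h,\phi\rangle$ for all $\phi\in V$. For
$|\alpha|\le k$ we have $Y^\alpha w\in V$ and
\[
 \|Y^\alpha w\|_Q\le C\Bigl(\delta\sum_{|\beta|\le k}\|Y^\beta G\|
        +\delta^{1/2}|h|_k\Bigr).
\]
If $V=V_N$, the last term may be replaced by $\delta^{-1/2}|h|_{k-1}$.
\end{lemma}
\begin{proof}
For small $s\in\R^{|\alpha|}$, let $U_s$ be the pullback by the successive
flows of the factors of $Y^\alpha$. It is an automorphism of $V$. A change of
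variables gives
\[
 b(U_s^{-1}w,U_s^{-1}\phi)=(M_s\nabla w,\nabla\phi)+Q^2(m_sw,\phi),
\]
where $M_s$ and $m_s$ are smooth in $(s,x)$ and independent of $Q$. These
forms are coercive, and their $s$-derivatives are bounded in $\|\cdot\|_Q$,
uniformly in $Q$. The function $U_sw$ solves the transformed problem with data
$m_sU_sG$ and $j_sU_sh$, where $j_s$ is the surface Jacobian. It therefore
depends smoothly on $s$ in $V$. Differentiate once in each component of $s$ at
$s=0$, and bound the data by \eqref{eq:trace}.
\end{proof}

\begin{lemma}[Expansion to all orders]\label{lem:layer}
There are differential operators $\cD_j$ on $\Gamma$ of order at most $j$,
independent of $Q$, $N$, and $V$, such that for integers $k\ge0$
\begin{gather}
 |\cN_Vf|_k\le C\delta|f|_k,\label{eq:small}\\
 \Bigl|\cN_Vf-\sum_{j<N}Q^{-j-1}\cD_jf\Bigr|_k\le C\delta^{N+1}|f|_{k+N+1},
 \label{eq:exp}\\
 \|\psi_{H^1(D)}[f]-\psi_{V_N}[f]\|_Q\le C\delta^{N+1/2}|f|_{N+1}.
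 \label{eq:prof}
\end{gather}
Here $\cD_0=\Id$, and $\cD_1$ is multiplication by the mean curvature
$\mathcal H$. For real $r\ge0$,
\begin{equation}\label{eq:gain}
 |\cN_{V_N}f|_{r+1}\le C\delta^{-1}|f|_{r-1}.
\end{equation}
\end{lemma}
\begin{proof}
By density we may take $f$ smooth. Lemma~\ref{lem:tan} with $G=0$ and
\eqref{eq:trace} give \eqref{eq:small}, as well as \eqref{eq:gain} for integer
$r$. The other values of $r$ follow by interpolation.

In the collar, $\Delta=\partial_t^2+\beta(y,t)\partial_t+\Delta^{(t)}$, where
$\Delta^{(t)}$ is tangential. Let $\beta_i$ and $\Delta_i$ be the Taylor
coefficients at $t=0$; in particular $\beta_0=-2\mathcal H$. Define
$\Psi_j(y,\xi)$ recursively by
\[
 (\partial_\xi^2-1)\Psi_j=-\sum_{i=0}^{j-1}\xi^i\beta_i\partial_\xi\Psi_{j-1-i}
        -\sum_{i=0}^{j-2}\xi^i\Delta_i\Psi_{j-2-i},
\]
with $-\partial_\xi\Psi_0(y,0)=f$ and $\partial_\xi\Psi_j(y,0)=0$ for $j\ge1$.
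Inductively, the right side is $e^{-\xi}$ times a polynomial of degree less
than $j$. There is thus a unique solution equal to $e^{-\xi}$ times a
polynomial of degree at most $j$. Its coefficients are differential operators
of order at most $j$ applied to $f$. Put $\cD_jf=\Psi_j(\cdot,0)$. The first
two terms are $\Psi_0=fe^{-\xi}$ and $\Psi_1=\mathcal Hf(1+\xi)e^{-\xi}$.

The degree bound shows that
\[
 \widetilde\psi=\chi(t)\sum_{j<N}Q^{-j-1}\Psi_j(y,Qt)
\]
lies in $V_N$. Its normal derivative is $f$. By the recursion and Taylor's
formula, $G=(\Delta-Q^2)\widetilde\psi$ is a sum of derivatives of $f$ of
order at most $N+1$. The coefficients and their tangential derivatives are
$O(\delta^{N-1}e^{-ct/\delta})$, including the terms produced by $\chi'$ and
$\chi''$. Hence $\|Y^\beta G\|\le C\delta^{N-1/2}|f|_{|\beta|+N+1}$.

For either choice of $V$, the difference $w=\psi_V[f]-\widetilde\psi$ belongs
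to $V$ and satisfies $b(w,\phi)=(G,\phi)$. Lemma~\ref{lem:tan} gives
$\|Y^\alpha w\|_Q\le C\delta^{N+1/2}|f|_{|\alpha|+N+1}$. This proves
\eqref{eq:prof}, and \eqref{eq:trace} then gives \eqref{eq:exp}.
\end{proof}

\section{Local transmission estimates up to contact}\label{sec:gap}

We now show that the local Drude resolvent preserves piecewise smoothness,
whatever the gaps. Let $\nu_j=\nabla\rho_j$ and, for $k=1,2,3$, set
\[
 X_j^k=\partial_k-\chi(|\rho_j|)\,(\nu_j)_k\,\nu_j\cdot\nabla .
\]
This vector field is smooth on $\R^3$ and tangent to $\Gamma_j$. Let $X^k$ act
on the Cartesian components of a field on $D$, as $X_j^k$ in $D_j$.

\begin{lemma}[Commutator estimate]\label{lem:comm}
Uniformly over all configurations,
\[
 \|[X^k,A]p\|_m\le C\|p\|_m^{1/2}\|p\|_{m+1}^{1/2},\qquad p\in H^{m+1}(D)^3 .
\]
\end{lemma}
\begin{proof}
We drop the index $k$ and assume by linearity that $p$ is supported in $D_j$.
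On $D_i$,
\begin{equation}\label{eq:split}
 [X,A]p=(X_j\cA p-\cA X_jp)+(X_i-X_j)\cA p .
\end{equation}

For the first term, put $u=\Phi_\kappa*p$. Tangency implies that $X_j$
commutes with extension by zero from $D_j$. The outgoing function
$u'=X_ju-\Phi_\kappa*(X_jp)$ therefore satisfies
$(\Delta+\kappa^2)u'=[\Delta,X_j]u$. The right side is a second-order
expression in $u\in H^2_{\mathrm{loc}}$, supported in $|\rho_j|\le2t_0$. Two
applications of \eqref{eq:pot} give
$\|u\|_{m+2,j}+\|u'\|_{m+2,j}\le C\|p\|_m$. Since
\[
 X_j\cA p-\cA X_jp=-(\kappa^2+\nabla\diver)u'-[X_j,\nabla\diver]u,
\]
the first term of \eqref{eq:split} is $O(\|p\|_m)$ in every $H^m(D_i)$.

The second term is present only for $i\ne j$. We claim that the coefficients
of the two vector fields satisfy
\begin{equation}\label{eq:angle}
 |X_i-X_j|\le C\rho_j^{1/2}\quad\text{in }D_i .
\end{equation}
Disjointness gives $h=\rho_i+\rho_j\ge0$ on $\R^3$: a ball contained in one
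particle misses the other. It suffices to consider $x\in D_i$ with
$\rho_j(x)<t_0$. Then $|\rho_i(x)|\le\rho_j(x)$, so both cutoffs equal $1$ at
$x$, and $h$ has bounded Hessian within distance $t_0$ of $x$. Taylor's formula
in the direction $-\nabla h(x)$ gives
\[
 0\le\rho_j(x)-s|\nabla h(x)|+Cs^2\qquad(0<s\le t_0).
\]
The choice $s=(t_0\rho_j(x))^{1/2}$ yields $|\nu_i+\nu_j|\le C\rho_j^{1/2}$.
As $X_j$ is even in $\nu_j$, this proves \eqref{eq:angle}.

Let $w=\cA p$ and $|\alpha|\le m$. Outside $\overline{D_j}$, the components of
$\partial^\alpha w$ solve the Helmholtz equation. Test it with
$\theta^2\partial^\alpha w$, where $\theta$ is $\rho_j$ times a cutoff equal to
$1$ on $B$ and supported in $U_j$. This gives
\[
 \|\rho_j\nabla\partial^\alpha w\|_{L^2(D_i)}\le C\|w\|_{m,j}\le C\|p\|_m .
\]
Also $\|\nabla\partial^\alpha w\|_{L^2(D_i)}\le C\|p\|_{m+1}$ by
\eqref{eq:pot}. The Cauchy--Schwarz inequality now gives
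\[
 \|\rho_j^{1/2}\nabla\partial^\alpha w\|_{L^2(D_i)}^2\le C\|p\|_m\|p\|_{m+1}.
\]
By \eqref{eq:angle}, this controls the term of $\partial^\alpha((X_i-X_j)w)$ in
which all derivatives fall on $w$. The remaining terms contain at most $m$
derivatives of $w$ and are $O(\|p\|_m)$.
\end{proof}

\begin{proposition}[Uniform local resolvent]\label{prop:local}
In each regime, $\cR=(A-\Omega)^{-1}$ exists, preserves $\cZ$, and is
uniformly bounded on $H^m(D)^3$ for every $m\ge0$. In \textup{(C)} no lower
bound on $\gamma+\zeta$ is required.
\end{proposition}
\begin{proof}
We begin with $m=0$. For $\gamma>0$, the sign of $\im A$ gives
$\|\cR\|\le(\gamma z)^{-1}$, which settles (A). In (B) and (C), $A-\Omega$ is
Fredholm of index zero by \eqref{eq:static}. Suppose that $\gamma=0$ and
$(A-\Omega)p=0$. Then $\cC p=0$, so by Rellich's lemma the local Drude field
$E=-\cA p$ vanishes in the unbounded vacuum component. If it vanishes on one
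side of a component of $\Gamma$, then near that component it solves Maxwell's
equations with a single nonzero constant permittivity. By analyticity it
vanishes on the other side too. Thus $p=0$. Compactness of
$I\times[0,\gamma_*]$ gives a uniform $L^2$ bound.

Consider the ray $\Omega'=\Omega+\ii y$, $y\ge0$. On it,
$|\Omega'|,|1-\Omega'|\ge c$. The $L^2$ norm of $(A-\Omega')^{-1}$ is at most
$2\|\cR\|$: use a Neumann series for $y\le(2\|\cR\|)^{-1}$, and the bound $1/y$
otherwise. Assume inductively that this inverse has norm at most $M_m$ on
$H^m$ along the ray. Let $p\in H^{m+1}$ and $g=(A-\Omega')p$. Then
\[
 (A-\Omega')X^kp=X^kg-[X^k,A]p,
\]
\[
 (1-\Omega')\diver p=\diver g,\qquad \Omega'\curl p=\curl Ap-\curl g .
\]
In the collar, the $X^k$ generate all derivatives tangent to the level sets of
$\rho_j$. The normal derivative of $p$ is recovered from these and from
$\diver p$ and $\curl p$. Outside the collar $X^k=\partial_k$. Hence
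\eqref{eq:map} and Lemma~\ref{lem:comm} imply
\begin{align*}
 \|p\|_{m+1}&\le C\Bigl(\sum_k\|X^kp\|_m+\|\diver p\|_m+\|\curl p\|_m+\|p\|_m\Bigr)\\
 &\le C(1+M_m)\bigl(\|g\|_{m+1}+\|p\|_m^{1/2}\|p\|_{m+1}^{1/2}\bigr).
\end{align*}
Young's inequality and $\|p\|_m\le M_m\|g\|_m$ give
$\|p\|_{m+1}\le C(1+M_m)^3\|g\|_{m+1}$. Since $A$ is bounded on $H^{m+1}$, the
operator $A-\Omega'$ is invertible there for large $y$. The method of
continuity extends this to the whole ray and completes the induction.
Invariance of $\cZ$ follows from the divergence identity.
\end{proof}

\section{Uniform stability and regularity}\label{sec:stab}

We first prove bounds that lose powers of $\delta$. An approximate solution of
sufficiently high order then removes the loss.

\begin{lemma}[Polynomial regularity]\label{lem:crude}
If $g\in\cZ\cap H^m$, every solution of \eqref{eq:red} satisfies
\[
 \|p\|_m+|v|_{m+1/2}\le C\delta^{-2m}(\|p\|+\|g\|_m).
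\]
\end{lemma}
\begin{proof}
The case $m=0$ follows from \eqref{eq:psi}. For $V=V_N$, estimate
\eqref{eq:gain} gives $|v|_{m+3/2}\le C\delta^{-1}\|p\|_m$. Since
$p=\cR(g-\cB v)$, we also have $\|p\|_{m+1}\le C(\|g\|_{m+1}+|v|_{m+3/2})$,
and induction applies.

For $V=H^1(D)$, use
\[
 \tau\nabla\diver P=(A-\Omega)P-g,\qquad \Omega\curl P=\curl AP-\curl g .
\]
The function $\diver P$ has mean zero on each particle. On a smooth domain, an
$L^2$ field with zero normal trace and with divergence and curl in $H^m$
belongs to $H^{m+1}$, with the corresponding bound
\cite[Corollary~2.15]{ABDG}. Thus
$\|P\|_{m+1}\le C\delta^{-2}(\|P\|_m+\|g\|_{m+1})$. Iterate, and recover $\psi$
and $p$ from \eqref{eq:psi}.
\end{proof}

\begin{lemma}[Polynomial stability]\label{lem:stab}
In each regime there are $\delta_0>0$ and $c_0\ge0$ such that, for
$\delta\le\delta_0$ and $g\in\cZ\cap H^1$, problem \eqref{eq:red} has a unique
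solution, and $\|p\|\le C\delta^{-c_0}\|g\|_1$.
\end{lemma}
\begin{proof}
By \eqref{eq:psi}, $\|p\|\le C(\|P\|+\|g\|)$. Proposition~\ref{prop:red}
therefore covers (A), and also (C) when $\gamma\ge\delta^K/2$. We prove the a
priori bound in the other cases, and then existence.

\emph{Regime \textup{(B)}.} We claim that $\|P\|\le C\|T_VP\|$ for small
$\delta$. Otherwise there is a sequence with $\delta_n\to0$, $\|P_n\|=1$, and
$T_nP_n\to0$, along which $(z_n,\gamma_n)$ converges and
$P_n\rightharpoonup P$. Pairing with $P_n$ shows that
$|\tau_n|\|\nabla_{V}^*P_n\|^2$ is bounded; here $V$ may depend on $n$. For
$\phi\in C_c^\infty(D)^3$ we have $\|\nabla_V^*\phi\|\le\|\diver\phi\|$, so
$\tau_n(L_VP_n,\phi)\to0$. Hence $(A-\Omega)P=0$ at the limiting parameters,
and $P=0$ by Proposition~\ref{prop:local}.

Split $P_n=P_n'+P_n''$ with $P_n'\in\cG$ and $P_n''\in\cS$. We test with
$P_n'-P_n''$, the usual sign change of $T$-coercivity. Both $A_0$ and
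$\nabla_V^*$ vanish on $\cS$, and compact terms tend to zero because
$P_n\rightharpoonup0$. Using \eqref{eq:static}, $\re\tau_n>0$, and
$\re\Omega_n=z_n^2$, we obtain
\[
 \re(T_nP_n,P_n'-P_n'')\ge(\tfrac12-z_n^2)\|P_n'\|^2+z_n^2\|P_n''\|^2-o(1).
\]
The right side stays above a positive constant, which is a contradiction.

\emph{Regime \textup{(C)} with $\zeta\ge\delta^K/2$.} Here
$\eta^2\zeta\ge c\delta^{K+2}$. Put $x=\|g\|_1$ and $X=\|p\|+x$. From
\eqref{eq:psi} and \eqref{eq:energy},
\[
 \|\psi\|^2\le C\delta^{-K}xX,\qquad \|\psi\|_1\le CX .
\]
The multiplicative trace inequality gives
$|v|_0\le C\delta^{-K/4}x^{1/4}X^{3/4}$, while Lemma~\ref{lem:crude} gives
$|v|_{3/2}\le C\delta^{-2}X$. Since $p=\cR(g-\cB v)$, interpolation yields
\[
 X\le C(x+|v|_{1/2})\le Cx+C\delta^{-(K+4)/6}x^{1/6}X^{5/6}.
\]
Thus $X\le C\delta^{-K-4}x$.

\emph{Existence.} For $V=V_N$, the map $p\mapsto\cR\cB\cN_V(p\cdot\nn)$ is
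compact on $\cZ$ by \eqref{eq:gain}. For $V=H^1(D)$, the operator $L$ vanishes
on $\cS$ and has compact resolvent on $\cG$, by regularity for the Neumann
problem. Hence $\tau L-\Omega$ is Fredholm of index zero. The perturbation $A$
is relatively compact, because $A_0$ vanishes on $\cS$. In both cases
uniqueness implies existence.
\end{proof}

\begin{proposition}[Uniform regularity]\label{prop:reg}
For $g=\Ei$ and $\delta\le\delta_0$, the solution of \eqref{eq:red} satisfies
$\|p\|_m\le C_m$ for every $m$.
\end{proposition}
\begin{proof}
Let $\mathcal Kp=-\cR\cB\cN_V(p\cdot\nn)$, so that \eqref{eq:red} becomes
$(\Id-\mathcal K)p=\cR g$. This map preserves $\cZ$. By \eqref{eq:map},
\eqref{eq:small}, and Proposition~\ref{prop:local},
$\|\mathcal Kp\|_m\le C\delta\|p\|_{m+2}$. The sum
$\widetilde p=\sum_{j<J}\mathcal K^j\cR g$ is therefore bounded in every
Sobolev norm. The difference $p-\widetilde p$ solves \eqref{eq:red} with right
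side $(A-\Omega)\mathcal K^J\cR g$, which is $O(\delta^J)$ in $H^{m+1}$.
Lemmas~\ref{lem:crude} and~\ref{lem:stab} give
$\|p-\widetilde p\|_m\le C\delta^{J-2m-c_0}$. Take $J\ge2m+c_0$.
\end{proof}

\section{A controlled approximation of every order}\label{sec:main}

Write $E,\ET,F$ for the fields of the GNOR problem, which corresponds to
$V=H^1(D)$. Write $E_N,\ET_N,F_N$ for those of the model of order $N$.

\begin{theorem}[Uniform approximation of every order]\label{thm:main}
Assume \textup{(A)}, \textup{(B)}, or \textup{(C)}, and let $N\ge1$ and
$m\ge0$. There are $C,\delta_0>0$ such that, for $\delta\le\delta_0$, the GNOR
problem and the passive model \eqref{eq:model}, \eqref{eq:system} are uniquely
solvable, and
\begin{gather}
 \|F-F_N\|_{L^2(\mathbb S^2)}+\|E-E_N\|_{C^m(B\setminus\overline D)}
 +\|\ET-\ET_N\|_{C^m(D)}\le C\delta^{N+1},\label{eq:main}\\
 \|E-E_N\|_{L^2(D)}\le C\delta^{N+1/2}.\label{eq:inside}
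\end{gather}
Moreover,
\begin{equation}\label{eq:series}
 \Bigl\|F-\sum_{j=0}^NQ^{-j}F^{(j)}\Bigr\|_{L^2(\mathbb S^2)}\le C\delta^{N+1}.
\end{equation}
The coefficients $F^{(j)}$ are uniformly bounded and independent of $\eta$ and
$\zeta$, and $F^{(0)}$ is the local Drude far field. In \textup{(A)}, $C$ and
$\delta_0$ do not depend on the configuration.
\end{theorem}
\begin{proof}
Solvability is Lemma~\ref{lem:stab}. Define $p_0=\cR\Ei$ and, for $l\ge1$,
\[
 v_l=\sum_{i+j=l-1}\cD_i(p_j\cdot\nn),\qquad p_l=-\cR\cB v_l .
\]
These functions do not involve $\eta$ or $\zeta$. They are bounded in every
Sobolev norm by Proposition~\ref{prop:local}.

Let $(p,v)$ solve \eqref{eq:red} with $g=\Ei$, for either choice of $V$. We
show for $0\le l\le N+1$ that, in every Sobolev norm,
\begin{equation}\label{eq:ind}
 p=\sum_{j<l}Q^{-j}p_j+O(\delta^l).
\end{equation}
The case $l=0$ is Proposition~\ref{prop:reg}. Suppose that \eqref{eq:ind}
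holds for some $l\le N$. Substituting it in \eqref{eq:exp} gives
\[
 v=\sum_{1\le j\le l}Q^{-j}v_j+O(\delta^{l+1}).
\]
The equation $p=p_0-\cR\cB v$ then gives \eqref{eq:ind} for $l+1$. In
particular, the two pairs $(p,v)$ agree up to $O(\delta^{N+1})$ in every
Sobolev norm.

Let $\ell$ be a lifting, fixed on each reference particle, that is bounded from
$H^{k+1/2}(\Gamma)$ to $H^{k+1}(D)$ for $k=0,\dots,m+2$. Since
$\psi-\ell v\in H^1_0(D)$,
\[
 E=\Ei-\cA(p-\nabla\ell v)\ \text{ outside }\overline D,\qquad
 F=\cC(p-\nabla\ell v),\qquad \ET=-\Omega p .
\]
Now \eqref{eq:map} and Sobolev embedding on each particle prove
\eqref{eq:main} and \eqref{eq:series}.

Finally, let $f$ and $f_N$ be the two boundary densities. The difference of the
longitudinal potentials is
\[
 \bigl(\psi_{H^1(D)}[f]-\psi_{V_N}[f]\bigr)+\psi_{V_N}[f-f_N].
\]
In $\|\cdot\|_Q$, the first term is $O(\delta^{N+1/2})$ by \eqref{eq:prof}, and
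the second is $O(\delta^{N+1})$ by coercivity. This proves \eqref{eq:inside}.
\end{proof}

Estimate \eqref{eq:main} holds pointwise in a gap of any width, including one
much thinner than the screening layer. Estimate \eqref{eq:inside} concerns the
physical field in the metal, with its layer included.

The same argument applies to the laws of \cite{ALRY}. With
$R_\theta=(\Id-\theta\Delta_\Gamma)^{-1}$, they are the case $\theta=\eta$ of
\[
 \widetilde\cN_1=Q^{-1}R_\theta,\qquad
 \widetilde\cN_2=Q^{-1}(2R_\theta-R_\theta^2)+Q^{-2}R_\theta\mathcal HR_\theta .
\]

\begin{corollary}[Regularized laws]\label{cor:reg}
Take $\theta=\delta$, or take $\theta=\eta$ and assume that $\zeta$ is bounded.
In each regime, and for small $\delta$, the model \eqref{eq:model} with
$v=\widetilde\cN_Nf$, $N=1,2$, is uniquely solvable and satisfies
\eqref{eq:main}.
\end{corollary}
\begin{proof}
In both cases $\theta\asymp\delta$. The operator $R_\theta$ is uniformly
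bounded on $H^r(\Gamma)$ and has norm $O(\theta^{-1/2})$ from $H^r$ to
$H^{r+1}$. Thus $p\mapsto\cR\cB\widetilde\cN_N(p\cdot\nn)$ has norm
$O(\delta^{1/2})$ on each $\cZ\cap H^k$. A Neumann series gives solvability and
replaces Proposition~\ref{prop:reg} for the finitely many $k$ that are needed.
The identities $R_\theta=\Id+\theta R_\theta\Delta_\Gamma$ and
$2R_\theta-R_\theta^2=\Id-\theta^2R_\theta^2\Delta_\Gamma^2$ give
\eqref{eq:exp}, with $|f|_{k+4}$ on the right. The induction \eqref{eq:ind} is
unchanged.
\end{proof}

\section{Failure of the lossless limit}\label{sec:fail}

Regimes (A) and (C) both require some loss. We show that, without it, even the
leading term of \eqref{eq:series} is wrong in operator norm. Write $\sF_\eta$
for the GNOR far-field operator.

\begin{theorem}[Nonconvergence without loss]\label{thm:fail}
Let $\gamma=\zeta=0$, and let $\R^3\setminus\overline D$ be connected. Assume
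either that
\begin{itemize}
\item[\textup{(i)}] the configuration is separated and $1/\sqrt2<z<1$, or that
\item[\textup{(ii)}] the set of contact points is finite and nonempty, and
$0<z<1$.
\end{itemize}
Then \eqref{eq:gnor} is uniquely solvable for all $\eta>0$. For every
$\lambda\in\R$, there is a sequence $\eta_k\to0$ such that
$-4\pi/(\kappa(\lambda+\ii))$ is an eigenvalue of $\sF_{\eta_k}$. Consequently,
$\sF_\eta$ has no limit in operator norm as $\eta\to0$.
\end{theorem}
\begin{proof}
Put $T=A-\Omega+\eta^2L$. As in Lemma~\ref{lem:stab}, it is Fredholm of index
zero. If $TP=0$, then \eqref{eq:energy} and Rellich's lemma show that the fields
vanish outside $\overline D$. The magnetic field lies in
$H^1_{\mathrm{loc}}(\R^3)$, so its restriction to each $D_j$ lies in $H^1_0$.
There $(\Delta+\kappa^2\eps)H=0$ with $\eps<0$, and hence $H=0$. It follows
that $p=0$ and $P=0$. Thus $T$ is invertible.

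Next we show that $A_0|_{\cG}$ has essential spectrum below $\Omega=z^2$. In
case (i) this follows from \eqref{eq:static}. In case (ii), let $x_0=0$ be a
contact point of $D_1$ and $D_2$, which lie on opposite sides of a common
tangent plane. Choose a divergence-free $w\in C_c^\infty(\R^3)^3$ whose normal
component does not vanish identically on that plane. Put
$w_r(x)=r^{-3/2}w(x/r)$, and let $q_r$ be the projection of $w_r|_D$ onto
$\cG$. Then $q_r\rightharpoonup0$ as $r\to0$. The part of the support of $w_r$
outside $D$ has volume $O(r^4)$, so $w_r-1_Dw_r\to0$ in $L^2$. Since $w_r$ is
orthogonal to gradients on $\R^3$, we get $A_0q_r=A_0(w_r|_D)\to0$.

For $\phi\in C_c^\infty(\R^3)$, let $\phi_r=r^{-1/2}\phi(x/r)$ on $D_1$ and
$\phi_r=0$ on the other particles. The norms $\|\nabla\phi_r\|$ are bounded,
and $(q_r,\nabla\phi_r)$ tends to the integral of $(w\cdot\nn(0))\overline\phi$
over the tangent plane. This is nonzero for a suitable $\phi$. Therefore
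$\liminf\|q_r\|>0$, and $0$ belongs to the essential spectrum.

Fix $\lambda$ and set
$\mathsf H=\re A-\Omega+\lambda\kappa^{-1}\cC^*\cC$. This operator is
self-adjoint and differs from $A_0-\Omega$ by a compact operator. Choose a
closed subspace $\cS_-\subset\cS$, of finite codimension in $\cS$, on which the
form of $\mathsf H$ is at most $-\frac12\Omega\|P\|^2$. Eliminating the
$\cS_-$ component from $(\mathsf H+\eta^2L)P=0$ leaves
$(\mathsf H'+\eta^2L)P'=0$ on $\cG'=\cS_-^\perp$. The Schur complement
$\mathsf H'$ is self-adjoint, independent of $\eta$, and a compact perturbation
of $(A_0-\Omega)|_{\cG'}$. On $\cG'$, the operator $L$ has compact resolvent.

Let $\mu_1(\eta)\le\mu_2(\eta)\le\cdots$ be the eigenvalues of
$\mathsf H'+\eta^2L$. They are continuous in $\eta>0$. Since $\mathsf H'$ has
negative essential spectrum, for every $k$ it is negative definite on a
$k$-dimensional subspace of the dense form domain of $L$. By min--max,
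$\mu_k(\eta)<0$ for small $\eta$. On the other hand, given $\eta_0>0$, we have
$\mu_k(\eta_0)>0$ for large $k$. Hence $\mathsf H+\eta^2L$ has a null vector
$P\ne0$ for some $\eta<\eta_0$.

For this vector, \eqref{eq:ident} gives
\[
 TP=-(\lambda+\ii)\kappa^{-1}\cC^*a,\qquad a=\cC P .
\]
Injectivity of $T$ forces $a\ne0$. As
$\sF_\eta=4\pi\kappa^{-2}\cC T^{-1}\cC^*$, the density $a$ is an eigenvector
with the stated eigenvalue. A norm limit of the compact operators $\sF_\eta$
would be compact and would have all these numbers in its spectrum. That is
impossible, since there are uncountably many of them.
\end{proof}

\begin{remark}
In case (i), the proof of Corollary~\ref{cor:reg} shows that the far-field
operators of the regularized models converge to the local one. Their errors
therefore do not tend to zero, and the theorems of \cite{ALRY} cannot be
extended to zero loss above $1/\sqrt2$. In case (ii), no estimate
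$\|\sF_\eta-\sF^{(0)}\|\le C\eta$, with $\sF^{(0)}$ the local far-field
operator, can hold uniformly as $\gamma\downarrow0$ at $\zeta=0$. Otherwise,
letting $\gamma\to0$ at fixed $\eta$ would make the lossless family Cauchy.
\end{remark}

\section{Concluding remarks}

Positive damping alone is enough for surface approximations of every order.
Neither a gap nor a bound on diffusion is needed, and the models can be chosen
passive. As the loss disappears, the surface plasmon frequency $z=1/\sqrt2$
separates two behaviours, which Table~\ref{tab:scope} records.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Particles & Frequency & Loss & Conclusion\\
\midrule
Any gaps, or contact & $0<z<\infty$ & fixed $\gamma>0$ & error $O(\delta^{N+1})$\\
Separated & $0<z<1/\sqrt2$ & none required & error $O(\delta^{N+1})$\\
Separated & $1/\sqrt2<z<1$ & $\gamma+\zeta\ge\delta^K$ & error $O(\delta^{N+1})$\\
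Separated & $1/\sqrt2<z<1$ & $\gamma=\zeta=0$ & no norm limit\\
Point contact & $0<z<1$ & $\gamma=\zeta=0$ & no norm limit\\
\bottomrule
\end{tabular}
\caption{The estimates are uniform in $\zeta$ and on compact frequency
intervals. The last two rows assume a connected exterior.}
\label{tab:scope}
\end{table}

Several questions are not settled here. We prove no estimate with vanishing
loss at $z=1/\sqrt2$, at $z\ge1$, or in a closing gap.
Theorem~\ref{thm:fail} excludes every approximation that converges as
$\eta\to0$, but not one that follows the individual lossless resonances. The
space $V_N$ depends on frequency, so passivity at each frequency does not imply
causality. Finally, the proofs use smooth boundaries and do not cover corners.

\end{document}
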